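\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}}
\def\D{\mathcal{D}}
\def\eps{\varepsilon}
\def\bu{\mathbf{u}}
\def\one{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Lipschitz bounds for arbitrary repulsive interactions]{Competing Gross--Pitaevskii systems: \\ Lipschitz bounds independent of the interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider stationary Gross--Pitaevskii systems coupled by an arbitrary symmetric matrix with non negative entries. We bound the energy density of every solution pointwise in terms of its $L^2$ norm, with a constant that depends neither on the matrix nor on the number of components. Applying this bound to the translates of a solution, we obtain Lipschitz estimates for long-range segregation that are uniform in both the strength and the range of the competition.
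\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a priori estimates for the solutions $\bu=(u_1,\dots,u_N)$ of the system
\begin{equation}\label{eqn GP}
	-\Delta u_i + q_i(x)u_i + V_i u_i = 0 \quad\text{in $\Omega\subset\R^n$},\qquad V_i := \sum_{j=1}^N a_{ij}u_j^2,
\end{equation}
where the potentials $q_i$ are bounded and $a_{ij}=a_{ji}\ge 0$. The system describes a mixture of Bose--Einstein condensates, in which two components separate when their coefficient $a_{ij}$ is large. The question we address is whether the gradient of $\bu$ can be bounded with no information on the matrix. Any set of entries may vanish, the others may diverge at unrelated speeds, and $N$ may be as large as we please.

We work in a slightly wider class. We fix $\delta\in(0,1)$ and consider real functions $u_i\in H^1_{\rm loc}$, of arbitrary sign, such that
\begin{equation}\label{eqn sys}
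	\Delta u_i = Q_i u_i,\qquad Q_i\in L^\infty_{\rm loc},\qquad i=1,\dots,N.
\end{equation}
The coefficients are tied to the interaction only by the inequalities
\begin{align}
	Q_i &\ge \delta V_i - 1/\delta, \label{eqn low}\\
	Q_i &\le (V_i+1)/\delta. \label{eqn up}
\end{align}
This includes the locally bounded solutions of \eqref{eqn GP} when $|q_i|\le1/\delta$. It also includes non symmetric or $x$-dependent couplings that are comparable, entry by entry, to a constant symmetric matrix. Complex solutions are covered by taking their real and imaginary parts as components. We write $|\bu|^2=\sum_i u_i^2$.

Our first result answers the question.

\begin{theorem}\label{thm main}
There exists $C=C(n,\delta)$ with the following property. Let $N\ge1$, let $(a_{ij})$ be any symmetric matrix with non negative entries, and let $\bu$ satisfy \eqref{eqn sys}--\eqref{eqn up} in $B_R$, where $0<R\le1$. Then
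\begin{equation}\label{eqn main}
	\sum_{i=1}^N\left(|\nabla u_i|^2+V_iu_i^2\right)(0)\le \frac{C}{R^{n+2}}\int_{B_R}|\bu|^2 .
\end{equation}
If \eqref{eqn low} holds for every $i$ and \eqref{eqn up} holds only for $i$ in a set $I$, then \eqref{eqn main} holds with the sum on the left restricted to $I$.
\end{theorem}

We then turn to components that repel each other at a distance. For $\rho>0$ and $\bu\in L^2_{\rm loc}(\R^n)$, we replace $V_i$ by
\begin{equation}\label{eqn nonlocal}
	V_i^\rho(x):=\sum_{j=1}^N \frac{a_{ij}}{|B_\rho|}\int_{B_\rho(x)}u_j^2 .
\end{equation}

\begin{theorem}\label{thm nonlocal}
Let $\rho>0$ and $0<R\le 1$. Assume that $\bu$ satisfies \eqref{eqn sys}--\eqref{eqn up} in $B_R$ with $V_i^\rho$ in place of $V_i$. Then \eqref{eqn main} holds with $V_i^\rho$ in place of $V_i$. The constant depends only on $n$ and $\delta$, and not on $\rho$, $N$ or $(a_{ij})$.
\end{theorem}

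Under Dirichlet conditions both estimates extend up to the boundary. We set $V_i^0:=V_i$.

\begin{theorem}\label{thm global}
Let $\Omega$ be a bounded open set that satisfies the exterior ball condition with radius $R_0$, and let $\rho\ge0$. Assume that $\bu\in C(\R^n)$ vanishes outside $\Omega$ and satisfies \eqref{eqn sys}--\eqref{eqn up} in $\Omega$ with $V_i^\rho$ in place of $V_i$. Then
\[
	\sup_\Omega\ \sum_{i=1}^N\left(|\nabla u_i|^2+V_i^\rho u_i^2\right)\le C(n,\delta,R_0)\int_\Omega|\bu|^2 .
\]
\end{theorem}

The last statement describes the limit when all pairs compete strongly, at any speeds, and the number of components is allowed to grow. We view $\R^N$ as a subspace of $\ell^2$.

\begin{theorem}\label{thm limit}
Let $\bu^k$ be solutions as in Theorem \ref{thm global}, with $\rho=0$, with $N_k$ components and with matrices $(a^k_{ij})$. Assume that $\int_\Omega|\bu^k|^2\le1$ and $\min_{i\ne j}a_{ij}^k\to+\infty$, and order the components by decreasing $L^2$ norm. Then a subsequence converges in $C^{0,\alpha}(\overline\Omega;\ell^2)$, for every $\alpha\in(0,1)$, to a Lipschitz map $\bar\bu$. Moreover $\bar u_i\bar u_j\equiv0$ for $i\neq j$, and $\bar\bu$ has at most $C(n)\delta^{-n/2}|\Omega|$ non zero components.
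\end{theorem}

\begin{remark}
The known uniform estimates for \eqref{eqn GP} concern $a_{ij}=\beta b_{ij}$, where $N$ and $(b_{ij})$ are fixed and $\beta\to+\infty$. When all pairs compete, H\"older bounds are due to Caffarelli and Lin \cite{CL} for minimizers and to Noris, Tavares, Terracini and Verzini \cite{NTTV} for positive solutions. Interior Lipschitz bounds were proved by Soave and Zilio \cite{SZ}, and extended to variable coefficients in \cite{DT}. The H\"older bounds of \cite{STTZ1} allow sign changes, and vanishing entries that form diagonal blocks. To our knowledge no uniform bound was available for a general pattern of zeros, already for four components with interactions $1$--$2$, $2$--$3$ and $3$--$4$.

Estimates that do not depend on $N$ were obtained by Berestycki and Zilio \cite{BZ}, in H\"older norms, for Lotka--Volterra systems with comparable coefficients. There the interaction terms cancel in suitable linear combinations of the equations. The cubic coupling in \eqref{eqn GP} has no such property.

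Long-range segregation was studied by Caffarelli, Patrizi and Quitalo \cite{CPQ}, and in the variational form \eqref{eqn nonlocal} in \cite{STTZ2}, for a fixed range. Soave, Tavares and Zilio \cite{STZ} proved Lipschitz bounds uniform in $\rho$ for the minimizers of the limit problem $\beta=+\infty$. Theorem \ref{thm nonlocal} is uniform in both parameters and requires no minimality.
\end{remark}

\begin{remark}
The Lipschitz class is optimal, since segregated limits are not $C^1$. The bound on $\sum_iV_iu_i^2$ gives $|u_iu_j|\le Ca_{ij}^{-1/2}$, and this order is attained by rescaling the one-dimensional solution of \cite{BLWZ}. We do not study here the free boundaries that arise for a general pattern of zeros.
\end{remark}

\noindent\textbf{Structure of the paper.} Section \ref{sec main} proves Theorem \ref{thm main} through a series of lemmas. Each component has a scale at which it starts to feel its competitors. A comparison with a radial system bounds the slopes of all the components with the same scale by the slopes of their competitors. One competitor may be used in this way at many scales, but each use forces it to decay faster towards the origin, and this makes the sum over the scales converge. In Section \ref{sec nonlocal} we deduce Theorem \ref{thm nonlocal} by regarding the translates of $\bu$ as the components of one large local system. Theorems \ref{thm global} and \ref{thm limit} are proved in Section \ref{sec global}.

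Solutions of \eqref{eqn sys} belong to $W^{2,p}_{\rm loc}$ for all $p<\infty$, hence to $C^1$. We often use Kato's inequalities $\Delta u_i^\pm\ge Q_iu_i^\pm$ and $\Delta|u_i|\ge Q_i|u_i|$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $n$ and $\delta$.

\section{Gradient bounds for an arbitrary matrix - Proof of Theorem \ref{thm main}}\label{sec main}

We begin by removing the negative part of the coefficients.

\begin{proof}[Proof of Theorem \ref{thm main} - reduction]
Passing from $\bu$ to $\bu(R\,\cdot)$ multiplies $Q_i$ and $a_{ij}$ by $R^2$ and preserves the assumptions, so we take $R=1$. We add two variables and consider
\[
	\tilde u_i(x,x_{n+1},x_{n+2})=e^{x_{n+1}/\sqrt\delta}\,u_i(x)
\]
in the unit ball of $\R^{n+2}$. Then $\Delta\tilde u_i=(Q_i+1/\delta)\tilde u_i$, and $\sum_ja_{ij}\tilde u_j^2$ is comparable to $V_i$. In particular $|\tilde u_i|$ is subharmonic, and its maximum on $\overline B_{1/2}$ is at most $C\|u_i\|_{L^2(B_1)}$.

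After dilating by a factor $2$ and changing $n$ and $\delta$, we may therefore assume that $n\ge3$, that \eqref{eqn sys} holds in a neighborhood of $\overline B_1$, and that
\begin{equation}\label{eqn reduced}
	Q_j\ge\delta V_j\quad\text{for all $j$},\qquad Q_i\le (V_i+1)/\delta\quad\text{for $i\in I$}.
\end{equation}
It suffices to prove
\begin{equation}\label{eqn goal}
	\sum_{i\in I}\left(|\nabla u_i|^2+V_iu_i^2\right)(0)\le C\sum_{j=1}^NM_j^2,\qquad M_j:=\max_{\overline B_1}|u_j|.
\end{equation}
This occupies the rest of the section.
\end{proof}

We equip the unit sphere $\Sp\subset\R^n$ with its normalized measure and set $\nu=(n-2)/2\ge1/2$. For a bounded function $p\ge0$ on $\Sp$, let $\lambda(p)$ be the lowest eigenvalue of $-\Delta_\Sp+p$, and let
\[
	\gamma(p):=\sqrt{\nu^2+\lambda(p)}-\nu .
\]
The first lemma is a form of Carleman's differential inequality \cite{Ca}.

\begin{lemma}\label{lem carleman}
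Let $q\ge0$ be a bounded Borel function, and let $0\le v\in C(\overline B_1)$ satisfy $\Delta v\ge qv$ in $B_1$. For $0<r\le1/4$,
\[
	\sup_{B_r}v\le C\exp\left(-\int_{2r}^{1/2}\gamma\big(s^2q(s\,\cdot)\big)\frac{ds}{s}\right)\sup_{B_1}v .
\]
\end{lemma}

\begin{proof}
By comparison we may assume that $\Delta v=qv$ in $B_1$ and $v=1$ on $\partial B_1$. Write $s=e^\tau$ and $w(\tau,\omega)=s^\nu v(s\omega)$, so that $w_{\tau\tau}+\Delta_\Sp w=(\nu^2+s^2q)w$. Let
\[
	J(\tau):=\int_\Sp ww_\tau=\nu\int_\Sp w^2+\frac{1}{n|B_1|}\int_{B_s}\left(|\nabla v|^2+qv^2\right).
\]
Caccioppoli's inequality gives $J\le C$ at $s=1/2$. With $\gamma=\gamma(s^2q(s\,\cdot))$ we have, for almost every $\tau$,
\[
	J'\ge\int_\Sp w_\tau^2+(\gamma+\nu)^2\int_\Sp w^2\ge2(\gamma+\nu)J .
\]
Integrating, and using $J\ge\nu\int_\Sp w^2$, we find
\[
	\int_\Sp v(2r\,\cdot)^2\le C\exp\left(-2\int_{2r}^{1/2}\gamma\,\frac{ds}{s}\right).
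\]
Since $v$ is subharmonic, the Poisson formula in $B_{2r}$ concludes the proof.
\end{proof}

We recall the Friedland--Hayman inequality \cite{FH}: if two disjoint non empty open subsets of $\Sp$ have first Dirichlet eigenvalues $\lambda_1$ and $\lambda_2$, then $\sum_{l=1}^2(\sqrt{\nu^2+\lambda_l}-\nu)\ge2$. It underlies the monotonicity formula of \cite{ACF}, of which penalized versions appear in \cite{CTV,NTTV,Wa,SZ}. We need the following variant.

\begin{lemma}\label{lem FH}
There exists $\alpha=\alpha(n)>0$ such that, for every measurable $E\subset\Sp$, $\kappa>0$ and $\theta\in[0,1]$,
\[
	\gamma(\kappa^2\one_E)+\gamma(\kappa^2\one_{\Sp\setminus E}+\theta)\ge2+c\,\theta-C\kappa^{-\alpha}.
\]
\end{lemma}

\begin{proof}
Let $E_1=E$, $E_2=\Sp\setminus E$, $\lambda_l=\lambda(\kappa^2\one_{E_l})$ and $\gamma_l=\gamma(\kappa^2\one_{E_l})$. We may assume that $\kappa$ is large and that $\gamma_1,\gamma_2\le3$. Adding $\theta$ to the potential then raises $\gamma_2$ by at least $c\,\theta$, so it is enough to treat $\theta=0$.

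Let $\psi_l>0$ be the ground states, normalized in $L^2(\Sp)$, and let $\Psi_l(x)=|x|^{\gamma_l}\psi_l(x/|x|)$. Away from the origin, $\Delta\Psi_l=\kappa^2|x|^{-2}\one_{\widehat E_l}\Psi_l$, where $\widehat E_l$ is the cone over $E_l$. Fix $x\in\Sp$ and set $\mu_l(s)=\sup_{B_s(x)}\Psi_l$ for $s\le1/2$. By subharmonicity, $\mu_l(1/2)\le C$.

For each $s$, one of the two cones, say $\widehat E_l$, covers at least half of $B:=B_{s/4}(x)$. Testing the equation of $\Psi_l$ with a cutoff gives
\[
	\int_{B\cap\widehat E_l}\Psi_l\le C(\kappa s)^{-2}|B|\mu_l(s).
\]
Thus $\int_B(\mu_l(s)-\Psi_l)\ge|B|\mu_l(s)/4$ whenever $\kappa s$ exceeds a constant $C_0(n)$. For $y\in B$ we have $B\subset B_{s/2}(y)\subset B_s(x)$, and the mean value inequality yields $\mu_l(s)-\Psi_l(y)\ge2^{-n-2}\mu_l(s)$. Hence
\[
	\mu_1(s/4)\mu_2(s/4)\le(1-2^{-n-2})\,\mu_1(s)\mu_2(s)\qquad\text{for }C_0/\kappa\le s\le1/2 .
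\]
By iteration, $\psi_1\psi_2\le\eta^2$ on $\Sp$, where $\eta=C\kappa^{-\alpha}$. As $\kappa$ is large, $\eta\le 1/2$.

The open sets $\{\psi_l>\eta\}$ are therefore disjoint. The test functions $(\psi_l-\eta)^+$ have $L^2$ norm at least $1-\eta$, so these sets have first eigenvalues at most $\lambda_l/(1-\eta)^2\le\lambda_l+C\eta$. The Friedland--Hayman inequality gives $\gamma_1+\gamma_2\ge2-C\eta$.
\end{proof}

The term $c\,\theta$ lets us gain from a potential that is spread over many scales. Let $\D=\{2^{-k}:k\ge5\}$. To a finitely supported function $\theta:\D\to[0,1]$ we associate
\begin{equation}\label{eqn WT}
	W(x)=\sum_{s\in\D}\frac{\theta(s)}{s^2}\one_{\{s/2<|x|\le s\}},\qquad T(r)=\sum_{s\in\D,\ s\ge r}\theta(s).
\end{equation}

\begin{lemma}\label{lem product}
Let $r\in\D$ and let $Z\subset B_1$ be a Borel set. Assume that $v,h\in C(\overline B_1)$ are non negative and satisfy
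\[
	\Delta v\ge r^{-2}\one_Z\,v,\qquad\Delta h\ge\left(r^{-2}\one_{B_1\setminus Z}+W\right)h\qquad\text{in $B_1$}.
\]
Then
\[
	\sup_{B_{8r}}v\ \sup_{B_{8r}}h\le Cr^2e^{-cT(r)}\sup_{B_1}v\ \sup_{B_1}h .
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem carleman} to $v$ and to $h$, and regard $W$ as a function of the radius. Since $s^2W(s)\le1$, Lemma \ref{lem FH} with $\kappa=s/r$ shows that the two exponents at radius $s$ add up to at least $2+cs^2W(s)-C(r/s)^\alpha$. The last term has bounded integral against $ds/s$ on $(16r,1/2)$. Finally,
\[
	\int_{16r}^{1/2}sW(s)\,ds=\frac38\sum_{s\in\D,\ s\ge32r}\theta(s)\ge\frac38\big(T(r)-5\big).\qedhere
\]
\end{proof}

The next lemma is where the symmetry of the matrix matters most. It says that a family of components which is positive on a ball cannot meet a large potential nearby, unless its competitors have at least a comparable size in $\ell^2$. The computation is a weighted form of the conservation law for the one-dimensional system, used for instance in \cite{BLWZ}.

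\begin{lemma}\label{lem force}
There exists $\eps=\eps(n,\delta)>0$ such that the following holds. Let $\bu$ satisfy \eqref{eqn sys} and \eqref{eqn reduced} near $\overline B_8$, let $S\subset I$, and let $\sigma_1,\dots,\sigma_N\ge0$. Assume that for every $i\in S$ there is $m_i>0$ such that
\begin{enumerate}
	\item[(a)] $u_i\ge m_i$ in $\overline B_1$ and $u_i\ge-\eps m_i$ in $\overline B_8$;
	\item[(b)] $\sum_ja_{ij}\big((|u_j|-\sigma_j)^+\big)^2\le1/\delta$ in $\overline B_8$;
	\item[(c)] $\max_{\overline B_4}V_i\ge4/\delta$.
\end{enumerate}
Then
\[
	\sum_{i\in S}m_i^2\le C\sum_{j=1}^N\theta_j\sigma_j^2,\qquad\text{where }\ \theta_j:=\min\Big\{1,\ \delta\sum_{i\in S}a_{ij}m_i^2\Big\}.
\]
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\eps$, which is chosen at the end.

\noindent\textbf{Step 1) A radial system.} Let $y_j$ be the harmonic function in $B_8$ with boundary values $(|u_j|-\sigma_j)^+$. By (b) and the maximum principle, $\sum_ja_{ij}y_j^2\le1/\delta$ for $i\in S$. Let $A=B_8\setminus\overline B_1$ and $L=(1+2/\delta)/\delta$. We construct radial functions $b_i$ on $A$, for $i\in S$, and $\phi_j$ on $B_8$, for all $j$, that solve
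\begin{align}
	\Delta b_i&=\left(L+\tfrac2\delta H_i\right)b_i^+\ \text{ in $A$}, & b_i&=m_i\text{ on $\partial B_1$},\quad b_i=-\eps m_i\text{ on $\partial B_8$},\label{eqn b}\\
	\Delta\phi_j&=\delta\,G_j\phi_j\ \text{ in $B_8$}, & \phi_j&=\sigma_j\text{ on $\partial B_8$},\label{eqn phi}
\end{align}
where
\[
	H_i=\sum_ja_{ij}\phi_j^2,\qquad G_j=\one_A\sum_{i\in S}a_{ij}(b_i^+)^2,
\]
and such that
\begin{equation}\label{eqn compare}
	|u_j|\le y_j+\phi_j\quad\text{in $B_8$, for all $j$}.
\end{equation}

We start from $\phi_j\equiv\sigma_j$, which satisfies \eqref{eqn compare}, and solve \eqref{eqn b} and \eqref{eqn phi} in turn. Each of these problems obeys the comparison principle and has a unique solution, which is radial. If \eqref{eqn compare} holds at some stage, then
\begin{equation}\label{eqn VH}
	V_i\le2/\delta+2H_i\qquad\text{for $i\in S$}.
\end{equation}
Thus $0\le Q_i\le L+\frac2\delta H_i$, so that $\Delta u_i\le(L+\frac2\delta H_i)u_i^+$. By (a), the solution of \eqref{eqn b} satisfies $b_i\le u_i$. Since $a_{ij}=a_{ji}$, it follows that $Q_j\ge\delta G_j$. Therefore $|u_j|$ is a subsolution of the equation in \eqref{eqn phi}, while the sum of $y_j$ and the new $\phi_j$ is a supersolution with larger boundary values. Hence \eqref{eqn compare} is preserved.

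Along the iteration the functions $\phi_j$ decrease in $[0,\sigma_j]$ and the functions $b_i$ increase in $[-\eps m_i,m_i]$. Their Laplacians stay bounded, so they converge in $C^1$ to the desired solution.

We now regard all these functions as functions of $t=|x|$. The quantities $t^{n-1}\phi_j'$ and $t^{n-1}b_i'$ are non decreasing. We have $\phi_j'(1)=0$, because $\phi_j$ is constant in $B_1$, and $b_i'(8)\le0$, because $b_i\ge-\eps m_i$. Consequently $\phi_j'\ge0$ and $b_i'\le0$. In particular $H_i$ is non decreasing, and (c) and \eqref{eqn VH} give
\begin{equation}\label{eqn H large}
	H_i\ge1\quad\text{on $[4,8]$}.
\end{equation}

\noindent\textbf{Step 2) An upper bound for the interaction.} Let $p_i=(b_i^+)^2$, which is $C^1$ and non increasing, and let
\[
	F_i:=\int_1^7H_i\,\big(p_i+(t-1)|p_i'|\big)\,dt .
\]
By \eqref{eqn phi}, $t^{n-1}\phi_j'(t)=\delta\int_1^ts^{n-1}G_j\phi_j\,ds$. At $t=7$ this quantity is at most $C\sigma_j\sum_{i\in S}a_{ij}m_i^2$. It is also at most $C\sigma_j$, because $\sigma_j\ge\phi_j(8)-\phi_j(7)\ge(7/8)^{n-1}\phi_j'(7)$. Thus
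\begin{equation}\label{eqn phi prime}
	\max_{[1,7]}\phi_j'+\int_1^7G_j\phi_j\le C\theta_j\sigma_j .
\end{equation}
The function $\Phi:=\sum_{i\in S}H_ip_i=\sum_jG_j\phi_j^2$ satisfies
\[
	\sum_{i\in S}H_i|p_i'|=-\Phi'+2\sum_jG_j\phi_j\phi_j'\qquad\text{on $(1,7)$}.
\]
We multiply by $t-1$ and integrate by parts. The boundary term $-6\Phi(7)$ is non positive, so \eqref{eqn phi prime} yields
\begin{equation}\label{eqn F upper}
	\sum_{i\in S}F_i\le2\int_1^7\Phi+12\sum_j\int_1^7G_j\phi_j\phi_j'\le C\sum_j\theta_j\sigma_j^2 .
\end{equation}

\noindent\textbf{Step 3) A lower bound for the interaction.} Fix $i\in S$ and let $e=(b_i')^2+p_i$. By \eqref{eqn b},
\[
	-e'=\frac{2(n-1)}{t}(b_i')^2+\left(L+1+\tfrac2\delta H_i\right)|p_i'|\le Ce+CH_i|p_i'| .
\]
Gronwall's lemma gives $e(t)\le Ce(7)+C\int_t^7H_i|p_i'|$ for $t\in[1,7]$. We integrate in $t$ and use the one-dimensional Sobolev inequality for $b_i^+$:
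\[
	m_i^2=b_i(1)^2\le C\int_1^7e\le Ce(7)+CF_i .
\]
Since $|b_i'|$ is non increasing, $|b_i'(7)|\le b_i(6)-b_i(7)\le b_i^+(6)+\eps m_i$. By \eqref{eqn H large}, we also have $p_i(7)\le p_i(6)\le\int_5^6H_ip_i\le F_i$. Hence $e(7)\le3F_i+2\eps^2m_i^2$. For $\eps$ small we obtain $m_i^2\le CF_i$, and \eqref{eqn F upper} completes the proof.
\end{proof}

We can now combine the lemmas.

\begin{proof}[Proof of Theorem \ref{thm main} - conclusion]
We prove \eqref{eqn goal} in four steps.

\noindent\textbf{Step 1) The scale of a component.} For $i\in I$, let $r_i$ be the largest $r\in\D$ such that
\begin{equation}\label{eqn scale}
	V_i\le\frac{16}{\delta r^2}\quad\text{in $B_{2r}$},
\end{equation}
and let $g_i=r_i^{-1}\sup_{B_{r_i}}|u_i|$. In $B_{2r_i}$ we have $0\le Q_i\le Cr_i^{-2}$, so the interior gradient estimate and \eqref{eqn scale} give
\[
	\left(|\nabla u_i|^2+V_iu_i^2\right)(0)\le Cg_i^2 .
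\]
Let $K=K(n,\delta)\ge32$ be a constant to be fixed in Step 2. The indices with $g_i\le KM_i$ contribute at most $CK^2\sum_jM_j^2$ to \eqref{eqn goal}. We group the others by scale:
\[
	S_r:=\{i\in I:\ r_i=r,\ g_i>KM_i\},\qquad r\in\D .
\]
The set $S_{1/32}$ is empty. Thus, if $i\in S_r$, then $2r\in\D$, and the maximality of $r_i$ gives
\begin{equation}\label{eqn c}
	\sup_{B_{4r}}V_i>\frac{4}{\delta r^2}.
\end{equation}

\noindent\textbf{Step 2) The remaining components have a sign.} Let $i\in S_r$. Changing the sign of $u_i$ does not affect the system, so we assume $\sup_{B_r}u_i=g_ir$. We apply Lemma \ref{lem product} with $v=u_i^+$, $h=u_i^-$, $Z=\{u_i<0\}$ and $W=0$, and find
\[
	\eta_i:=\sup_{B_{8r}}u_i^-\le\frac{Cr^2M_i^2}{g_ir}\le CK^{-2}g_ir .
\]
The function $u_i+\eta_i$ is non negative in $B_{2r}$ and solves $(\Delta-Q_i)(u_i+\eta_i)=-Q_i\eta_i$. Harnack's inequality with a right hand side \cite[Theorems 8.17 and 8.18]{GT} gives
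\[
	g_ir\le C\left(m_i+2\eta_i\right),\qquad m_i:=\min_{\overline B_r}u_i .
\]
With $\eps$ as in Lemma \ref{lem force}, we can now fix $K$ so large that
\begin{equation}\label{eqn a}
	m_i\ge c\,g_ir\qquad\text{and}\qquad u_i\ge-\eps m_i\ \text{ in $\overline B_{8r}$}.
\end{equation}

\noindent\textbf{Step 3) The size of the competitors.} For every index $j$ and every $r\in\D$, set
\[
	\theta_j(r):=\min\Big\{1,\ \delta r^2\sum_{i\in S_r}a_{ij}m_i^2\Big\},
\]
and let $W_j$ and $T_j$ be associated to $\theta_j$ by \eqref{eqn WT}. In $B_r$ we have $Q_j\ge\delta V_j\ge\theta_j(r)r^{-2}$. Hence $\Delta|u_j|\ge W_j|u_j|$ in $B_1$.

We claim that there are constants $c_1$ and $C_1$ such that, with $\sigma_j(r):=C_1M_j\,r\,e^{-c_1T_j(r)}$,
\begin{equation}\label{eqn b claim}
	\sum_ja_{ij}\big((|u_j|-\sigma_j(r))^+\big)^2\le\frac1{\delta r^2}\quad\text{in $\overline B_{8r}$, for every $i\in S_r$}.
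\end{equation}
It is essential that $\sigma_j(r)$ does not depend on $i$.

Fix $i\in S_r$. Let $Z=\{x\in B_1:\delta V_i\ge r^{-2}\}$ and $\chi=r^{-2}\one_{B_1\setminus Z}$. For each $j$, we define non negative functions $h_j$ and $z_j$ by
\[
	\begin{cases}(-\Delta+\chi+W_j)h_j=0&\text{in $B_1$}\\ h_j=1&\text{on $\partial B_1$,}\end{cases}\qquad
	\begin{cases}(-\Delta+\chi)z_j=\chi|u_j|&\text{in $B_1$}\\ z_j=0&\text{on $\partial B_1$.}\end{cases}
\]
Then
\[
	(-\Delta+\chi+W_j)|u_j|\le\chi|u_j|\le(-\Delta+\chi+W_j)(z_j+M_jh_j),
\]
and therefore $|u_j|\le z_j+M_jh_j$.

Since $\Delta|u_i|\ge r^{-2}\one_Z|u_i|$, Lemma \ref{lem product} applies to $|u_i|$ and $h_j$. As $\sup_{B_{8r}}|u_i|\ge g_ir\ge M_ir$, it gives $h_j\le C_1re^{-c_1T_j(r)}$ in $\overline B_{8r}$. This fixes $c_1$ and $C_1$, and shows that $(|u_j|-\sigma_j(r))^+\le z_j$ in $\overline B_{8r}$.

To estimate the functions $z_j$, let $\xi\in\R^N$ be a unit vector and $\zeta=\sum_j\xi_j\sqrt{a_{ij}}\,z_j$. By the Cauchy--Schwarz inequality and the definition of $Z$,
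\[
	(-\Delta+\chi)\zeta\le\chi\sqrt{V_i}\le\chi\,\delta^{-1/2}r^{-1}.
\]
The maximum principle gives $\zeta\le\delta^{-1/2}r^{-1}$. Taking the supremum over $\xi$, we obtain $\sum_ja_{ij}z_j^2\le1/(\delta r^2)$, and \eqref{eqn b claim} follows.

\noindent\textbf{Step 4) Summation over the scales.} The function $\bu(r\,\cdot)$ satisfies \eqref{eqn sys} and \eqref{eqn reduced} with the matrix $(r^2a_{ij})$. By \eqref{eqn a}, \eqref{eqn b claim} and \eqref{eqn c}, it satisfies conditions (a), (b) and (c) of Lemma \ref{lem force} with $S=S_r$. Hence
\[
	\sum_{i\in S_r}g_i^2\le\frac C{r^2}\sum_{i\in S_r}m_i^2\le C\sum_jM_j^2\,\theta_j(r)\,e^{-2c_1T_j(r)} .
\]
For fixed $j$, the intervals $\big(T_j(r)-\theta_j(r),T_j(r)\big)$, $r\in\D$, are disjoint subsets of $(0,+\infty)$. Thus
\[
	\sum_{r\in\D}\theta_j(r)e^{-2c_1T_j(r)}\le\int_0^{+\infty}e^{-2c_1t}\,dt=\frac1{2c_1}.
\]
We conclude that $\sum_{r\in\D}\sum_{i\in S_r}g_i^2\le C\sum_jM_j^2$. This proves \eqref{eqn goal} and the theorem.
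\end{proof}

\section{Interaction at a distance - Proof of Theorem \ref{thm nonlocal}}\label{sec nonlocal}

We argue differently below and above the scale $\rho$. Below it, each equation can be treated on its own. The following lemma replaces the exterior ball property that is used in \cite{CPQ,STTZ2} for the segregated limits.

\begin{lemma}\label{lem small}
Let $\rho\ge1$, $0\le f\in L^1_{\rm loc}(\R^n)$ and $V(x)=\int_{B_\rho(x)}f$. Assume that $\Delta v=Qv$ in $B_1$, with $\delta V-1/\delta\le Q\le(V+1)/\delta$. Then
\[
	|\nabla v(0)|^2+V(0)v(0)^2\le C\int_{B_1}v^2 .
\]
\end{lemma}

\begin{proof}
We add two variables and multiply $v$ by $e^{x_{n+1}/\sqrt\delta}$, as in Section \ref{sec main}. We then work in $\R^{n+2}$, where $\delta V\le Q\le(V+2)/\delta$ and
\[
	V=\int_{\R^n}\one_{D_z}\,f(z)\,dz,\qquad D_z:=B_\rho(z)\times\R^2 .
\]
Let $M=\sup_{B_{3/4}}|v|$. By subharmonicity, $M^2\le C\int_{B_1}v^2$. Let $r$ be the largest number in $(0,1/16]$ such that $V\le r^{-2}$ in $\overline B_r$. The interior estimates give
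\[
	|\nabla v(0)|^2+V(0)v(0)^2\le Cr^{-2}\sup_{B_r}v^2 ,
\]
so it suffices to show that $\sup_{B_r}|v|\le CMr$. This is clear if $r=1/16$. Otherwise, since $V$ is continuous, there is $x_1\in\overline B_r$ with $V(x_1)=r^{-2}$.

The measure $\mu=r^2f(z)\,dz$, restricted to $\{z:x_1\in D_z\}$, is a probability measure. For each such $z$ there is an open unit ball contained in $D_z$ that contains $x_1$. Write its center as $x_1+t\,e_z$, with $0\le t<1$ and $|e_z|=1$. If $s\le1/4$ and $\omega$ belongs to the cap $E_z=\{\omega\in\Sp:\omega\cdot e_z>s/2\}$, then
\[
	|s\omega-te_z|^2\le t^2+s^2(1-t)<1,
\]
so that $x_1+s\omega\in D_z$. For fixed $s$, the caps $E_z$ are all congruent to one cap $E$. Let $\kappa^2=\delta s^2/r^2$. We have
\[
	s^2\delta V(x_1+s\omega)\ge\kappa^2\int\one_{D_z}(x_1+s\omega)\,d\mu(z).
\]
The Rayleigh quotient is affine in the potential, hence $\gamma\big(s^2\delta V(x_1+s\,\cdot)\big)\ge\gamma(\kappa^2\one_E)$.

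The test function $(\omega\cdot e_z-s/2)^+$ shows that $\gamma(\kappa^2\one_{\Sp\setminus E})\le1+Cs$. By Lemma \ref{lem FH},
\[
	\gamma(\kappa^2\one_E)\ge1-Cs-C(r/s)^\alpha .
\]
We apply Lemma \ref{lem carleman}, rescaled to the ball $B_{1/2}(x_1)$, to $|v|$ with $q=\delta V$. It gives
\[
	\sup_{B_r}|v|\le\sup_{B_{2r}(x_1)}|v|\le CM\exp\left(-\int_{4r}^{1/4}\big(1-Cs-C(r/s)^\alpha\big)\frac{ds}{s}\right)\le CMr.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm nonlocal}]
By scaling we take $R=1$. If $\rho\ge1/8$, we apply Lemma \ref{lem small} to each $u_i(\cdot/8)$ and sum over $i$. Assume then that $\rho<1/8$.

\noindent\textbf{Step 1) From the scale $1$ to the scale $\rho$.} For $h>0$, we consider the family
\[
	u_{(i,y)}(x):=u_i(x+y),\qquad x\in B_{1/4},\quad 1\le i\le N,\quad y\in h\mathbb Z^n\cap B_{4\rho},
\]
and the symmetric matrix
\[
	a_{(i,y),(j,y')}:=\frac{h^n}{|B_\rho|}\,a_{ij}\,\one_{\{|y-y'|<\rho\}} .
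\]
Let $V_{(i,y)}$ be the corresponding local potentials, defined as in \eqref{eqn GP}. If $|y|<3\rho$, then $V_{(i,y)}(x)$ is a Riemann sum for $V_i^\rho(x+y)$. For the other values of $y$ it is at most such a sum. Since $\bu$ is uniformly continuous in $B_{7/8}$, these Riemann sums converge uniformly as $h\to0$.

For $h$ small, the family therefore satisfies \eqref{eqn sys} and \eqref{eqn low}, and it satisfies \eqref{eqn up} for the indices with $|y|<3\rho$, all with $\delta/2$ in place of $\delta$. Theorem \ref{thm main} applies with a constant that does not depend on $h$. We multiply the resulting inequality by $h^n$ and let $h\to0$, which gives
\begin{equation}\label{eqn average}
	\int_{B_{3\rho}}\sum_i\left(|\nabla u_i|^2+V_i^\rho u_i^2\right)\le C\rho^n\int_{B_1}|\bu|^2 .
\end{equation}

\noindent\textbf{Step 2) From the scale $\rho$ to a point.} Fix $i$, and let $v=u_i(\rho\,\cdot)$ and $V=\rho^2V_i^\rho(\rho\,\cdot)$. Then $V(x)=\int_{B_1(x)}f$ for some $f\ge0$, and $\Delta v=Qv$ with $\delta V-\rho^2/\delta\le Q\le(V+\rho^2)/\delta$. We claim that
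\begin{equation}\label{eqn point}
	|\nabla v(0)|^2+V(0)v(0)^2\le C\mathcal E,\qquad\mathcal E:=\int_{B_3}\left(|\nabla v|^2+(V+\rho^2)v^2\right).
\end{equation}
For $z\in B_2$, Poincar\'e's inequality gives
\[
	\int_{B_3}v^2\le C\int_{B_3}|\nabla v|^2+C\int_{B_1(z)}v^2 .
\]
We multiply by $f(z)$ and integrate over $B_2$. With $\ell=\int_{B_2}f$, Fubini's theorem yields
\[
	\min\{1,\ell\}\int_{B_3}v^2\le C\mathcal E .
\]
If $\ell\ge1$, then \eqref{eqn point} follows from Lemma \ref{lem small}. If $\ell<1$, then $V\le\ell$ and $|Q|\le(\ell+\rho^2)/\delta$ in $B_1$. The interior estimates give $\sup_{B_{1/2}}v^2\le C\int_{B_1}v^2$, and then
\[
	|\nabla v(0)|^2+V(0)v(0)^2\le C\int_{B_1}|\nabla v|^2+C(\ell+\rho^2)\int_{B_1}v^2\le C\mathcal E .
\]
This proves the claim. In the original variables it reads
\[
	\left(|\nabla u_i|^2+V_i^\rho u_i^2\right)(0)\le\frac C{\rho^n}\int_{B_{3\rho}}\left(|\nabla u_i|^2+V_i^\rho u_i^2+u_i^2\right).
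\]
Since $\Delta|u_i|\ge-|u_i|/\delta$, we have $\sup_{B_{3\rho}}u_i^2\le C\int_{B_1}u_i^2$. We sum over $i$ and conclude by \eqref{eqn average}.
\end{proof}

\section{Global bounds and segregated limits - Proof of Theorems \ref{thm global} and \ref{thm limit}}\label{sec global}

The interior estimates are scale invariant, so a barrier is all that is needed near $\partial\Omega$.

\begin{proof}[Proof of Theorem \ref{thm global}]
The function $|u_i|$ is continuous in $\R^n$ and satisfies $\Delta|u_i|\ge-|u_i|/\delta$ where it is positive. It therefore satisfies the same inequality in $\R^n$, and
\begin{equation}\label{eqn sup}
	\|u_i\|_{L^\infty}\le C\|u_i\|_{L^2}.
\end{equation}
Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. The usual radial barrier at an exterior ball gives
\[
	|u_i(x)|\le C(n,\delta,R_0)\,\|u_i\|_{L^2}\,d(x)\qquad\text{in $\Omega$}.
\]
For $x\in\Omega$ and $R=\min\{1,d(x)\}$, it follows that
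\[
	\frac1{R^{n+2}}\int_{B_R(x)}|\bu|^2\le C(n,\delta,R_0)\int_\Omega|\bu|^2 .
\]
We apply Theorem \ref{thm main} in $B_R(x)$ if $\rho=0$, and Theorem \ref{thm nonlocal} if $\rho>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm limit}]
By Theorem \ref{thm global} and \eqref{eqn sup}, the maps $\bu^k:\R^n\to\ell^2$ are uniformly bounded and uniformly Lipschitz. Moreover $\sum_{i\ne j}(u_i^ku_j^k)^2\le C/\beta_k$, where $\beta_k=\min_{i\ne j}a^k_{ij}$ and $C$ now depends also on $R_0$. The ordering of the components and \eqref{eqn sup} give $\|u_i^k\|_{L^\infty}^2\le C/i$. Hence, for every $m\ge1$,
\[
	\Big(\sum_{i>m}(u_i^k)^2\Big)^2\le\sum_{i>m}(u_i^k)^4+\sum_{i\ne j}(u_i^ku_j^k)^2\le\frac Cm+\frac C{\beta_k}.
\]
By the Ascoli--Arzel\`a theorem and a diagonal argument, every component converges uniformly along a subsequence. The last inequality makes the convergence uniform in $\ell^2$, and interpolation with the Lipschitz bound gives convergence in $C^{0,\alpha}(\overline\Omega;\ell^2)$. The limit is Lipschitz and satisfies $\bar u_i\bar u_j\equiv0$ for $i\ne j$.

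We count its components by a Faber--Krahn argument, as in \cite[Section 3]{BZ}. The inequality $\Delta|\bar u_i|\ge-|\bar u_i|/\delta$ holds in the limit. If $\bar u_i\not\equiv0$, testing it with $|\bar u_i|$ shows that the first Dirichlet eigenvalue of $\{\bar u_i\ne0\}$ is at most $1/\delta$. This set thus has measure at least $c(n)\delta^{n/2}$. Since these sets are disjoint subsets of $\Omega$, there are at most $C(n)\delta^{-n/2}|\Omega|$ of them.
\end{proof}

\end{document}
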